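\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\OHur}{OHur}
\DeclareMathOperator{\CHur}{CHur}
\DeclareMathOperator{\OCHur}{OCHur}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\As}{As}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
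\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ab}{\overline{A}}

\title{Uniform representation stability for Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c$ be a finite rack with inner automorphism group $G$, for instance a union of conjugacy classes in a finite group. We study the Hurwitz space of connected covers of the plane with local monodromy in $c$ and ordered branch points. We prove that, after inverting $|G|$, each of its components has the homology of the ordered configuration space in a linear range of degrees. This settles the question of uniform linear representation stability raised by Landesman and Levy. It holds for every connected quandle, and for a general connected rack the only obstruction is a sign representation, which does occur. For connected quandles we also show that the integral homology groups are finitely generated $\FI$-modules.
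\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introductory remarks}
A \textbf{rack} is a set $c$ with an operation $(x,y)\mapsto x^y$ such that each map $\ep(y)\colon x\mapsto x^y$ is an automorphism of $c$. It is a \textbf{quandle} if $x^x=x$ for all $x$. The main example is a union of conjugacy classes in a group, with $x^y=y^{-1}xy$. In this paper $c$ is finite and nonempty, and $G$ is the group generated by the $\ep(y)$, acting on the right. The orbits $c_1,\ldots,c_v$ of $G$ are the \textbf{components} of $c$, and $c$ is \textbf{connected} if $v=1$.

The braid group $\Br_n$ acts on $c^n$, with the standard generators acting by
\begin{equation}\label{move}
(\ldots,x,y,\ldots)\longmapsto(\ldots,y,x^y,\ldots).
\end{equation}
This defines a finite cover of the unordered configuration space $\Conf_n$ of the plane, called a Hurwitz space. Its pullback to the ordered configuration space $\PConf_n$ is the \textbf{ordered Hurwitz space} $\OHur^c_n$. Keeping only the tuples which generate the rack $c$, we obtain covers
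\[
\CHur_n^c\to\Conf_n,\qquad \OCHur_n^c\to\PConf_n.
\]
If $c$ is a generating conjugacy class of a finite group $\Gamma$, then $G=\Gamma/Z(\Gamma)$, and these spaces parametrize connected pointed $\Gamma$-covers of the plane with $n$ branch points of type $c$.

The homology of Hurwitz spaces governs many counting problems over $\mathbb{F}_q(t)$. Ellenberg, Venkatesh and Westerland \cite{EVW} proved rational homological stability when $c\subseteq\Gamma$ is \textbf{non-splitting}, meaning that it meets each subgroup in at most one conjugacy class of that subgroup. This condition already fails for the transpositions in $\Sn_4$. Landesman and Levy \cite{LL1} removed it for connected covers, and computed the stable homology. Improved stable ranges have recently been obtained by Ma \cite{Ma}.

To take account of how the branch divisor factors into primes, one needs the ordered spaces and their $\Sn_n$-actions; see \cite{ES}. The problem of proving representation stability for them is due to Ellenberg (see \cite[Section 1]{HMW}). Himes, Miller and Wilson \cite{HMW} solved it rationally in the non-splitting case. For an arbitrary connected rack, Landesman and Levy \cite{LL2} treated each irreducible representation in a range which depends on the representation. Our goal is to remove this dependence.

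\subsection{The stable homology of $\OCHur^c_n$}
On a component of $\OCHur_n^c$, the number $n_j$ of branch points with monodromy in $c_j$ is constant. The following is our main result.

\begin{thmab}\label{A}
For every finite rack $c$ there is a constant $I$ with the following property. If $Z$ is a component of $\OCHur_n^c$ with $n_j\geq I(i+1)$ for all $j$, then the covering map induces an isomorphism
\[
H_i\bigl(Z;\Z[1/|G|]\bigr)\cong H_i\bigl(\PConf_n;\Z[1/|G|]\bigr).
\]
\end{thmab}

The unordered analogue is \cite[Theorem 1.4.2]{LL1}. One can encode an ordering by giving each branch point its own copy of $c$. However, each component of the resulting rack then occurs only once, while the theorems of \cite{LL1,LL2} require some component to occur many times. Our proof does not use those theorems. We make no attempt to optimize or compute $I$.

\subsection{Ordered Hurwitz spaces and representation stability}
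For a partition $\lambda$, let $V(\lambda)_n$ be the irreducible rational representation of $\Sn_n$ indexed by $(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$, or zero if this is not a partition. Let $c$ be connected. By \cite[Theorem 1.3.5]{LL2}, the multiplicity of $V(\lambda)_n$ in $H_i(\OCHur^c_n;\Q)$ is independent of $n$ once $n-|\lambda|>Ii+J$, for constants $I,J$ depending on $c$. This says nothing about representations with a short first row. One says that \textbf{uniform linear representation stability} holds if the term $|\lambda|$ can be dropped. In \cite[Remark 1.3.4]{LL2}, Landesman and Levy state that they expect this to be true, and leave it open. We give a complete answer.

\begin{thmab}\label{B}
Let $c$ be a finite connected rack. There are integers $I,a\geq1$ such that one of the following isomorphisms of $\Sn_n$-representations holds for all $i\geq0$ and all $n\geq I(i+1)$:
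\begin{enumerate}
\item $H_i(\OCHur_n^c;\Q)\cong H_i(\PConf_n;\Q)^{\oplus a}$;
\item $H_i(\OCHur_n^c;\Q)\cong\bigl(H_i(\PConf_n;\Q)\otimes(\Q\oplus\sgn)\bigr)^{\oplus a}$.
\end{enumerate}
Uniform linear representation stability holds in the first case and fails in the second. The first case occurs whenever $c$ is a quandle or $|G|$ is odd. The second occurs for $c=\Z/2$ with $x^y=x+1$.
\end{thmab}

In particular, the expectation is correct for every generating conjugacy class of every finite group. For a non-splitting class, $\OHur_n^c$ is a finite disjoint union of spaces $\OCHur_n^{c'}$ with $c'$ a connected quandle, so we also recover \cite[Theorem 1.1]{HMW}.

Theorem \ref{A} gives no information at the primes dividing $|G|$. Our last result covers those primes as well. Recall that $\FI$ is the category of finite sets and injections.

\begin{thmab}\label{C}
Let $c$ be a finite connected quandle and let $x\in c$. Adding branch points with monodromy $x$ makes $H_i(\OCHur^c_\bullet;\Z)$ a finitely generated $\FI$-module, for every $i$. Consequently:
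\begin{enumerate}
\item for every field $k$, the dimension of $H_i(\OCHur_n^c;k)$ is a polynomial in $n$ for $n\gg0$;
\item the torsion in $H_i(\OCHur_n^c;\Z)$ has exponent bounded independently of $n$.
\end{enumerate}
\end{thmab}

For unordered Hurwitz spaces, finite generation over the ring of components was proved by Bianchi and Miller \cite{BM}.

\subsection{The method}
We compare the chains on $\OCHur$ with the chains on a disjoint union of copies of $\PConf$. Let $K$ be the mapping cone, and consider its lowest homology group not yet known to vanish. In Section \ref{bundles} we show that, when there are many points, this group is spanned by classes obtained by adding a cluster of points with any prescribed monodromy. In Section \ref{stable} we show that adding enough clusters gives zero.

The induction on homological degree is that of \cite{EVW}, in the derived form of Randal-Williams \cite{RW}. Koszul quotients and two-sided bar constructions were used for Hurwitz spaces in \cite{RW,LL1}. The homotopies in Section \ref{stable} adapt the computation of rack cohomology by Etingof and Gra\~na \cite{EG}. Section \ref{bundles} owes the idea of tethering to Hatcher and Vogtmann \cite{HV}, and the use of subsurfaces with trivial monodromy to Putman \cite{Pu}.

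\section{Preliminary notions}

Throughout, $k$ is a field. No constant in any of our vanishing ranges will depend on $k$.

\subsection{Words and their chain algebras}
Fix disjoint countably infinite sets $L_1,\ldots,L_v$ of \textbf{labels}, with union $L$. For a finite set $S\subset L$, put
\[
n_j(S)=|S\cap L_j|,\qquad \mu(S)=\min_j n_j(S).
\]
Our complexes $M$ lie in non-negative homological degrees and are also graded by the finite sets $S\subset L$, with $(M\otimes M')(S)=\bigoplus_{S'\sqcup S''=S}M(S')\otimes M'(S'')$. We write $M[p]$ for $M$ shifted up by $p$. For a polynomial ring whose variables are indexed by labels, we only consider squarefree multidegrees.

\begin{definition}
An \textbf{alphabet} is a right $G$-set $X'$ with a map $\ep\colon X'\to G$ satisfying $\ep(x^g)=g^{-1}\ep(x)g$, together with a $G$-invariant assignment of a nonempty finite \textbf{support} in $L$ to each element. Its elements are \textbf{letters}. A \textbf{word} is a sequence of letters with disjoint supports. A word is \textbf{generating} if the values of $\ep$ on its letters generate $G$.

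Braids act on words by \eqref{move}, where $x^y=x^{\ep(y)}$. In that move we say that $y$ passes \textbf{over} $x$. Words and braids form a groupoid. Its chains form a differential graded algebra $A(X')$ under concatenation, graded by support. Let $J(X')$ be the ideal given by the generating words. For a subgroup $H\leq G$, let $A_H(X')$ be the quotient of $A(X')$ by the words containing a letter $x$ with $\ep(x)\notin H$.
\end{definition}

The main alphabet is $X=\bigsqcup_j X_j$, where $X_j=c_j\times L_j$. We write $x_s$ for the letter with \textbf{color} $x$ and support $\{s\}$. Put
\[
A=A(X),\qquad J=J(X),\qquad A_H=A_H(X),\qquad R=H_0(A).
\]
A tuple generates the rack $c$ exactly when it meets every component and its image generates $G$. So if $\mu(S)\geq1$, then $J(S)$ computes the homology of the part of $\OCHur^c_{|S|}$ in which the points are labeled by $S$ and those labeled from $L_j$ have monodromy in $c_j$.

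A bar over a symbol refers to the trivial rack with $v$ elements. Thus $\Ab(S)$ computes the homology of $\PConf_{|S|}$, forgetting colors gives a map $A\to\Ab$, and
\[
P:=H_0(\Ab)=k[t_s: s\in L].
\]

We will use a smaller model for $A(X')$. Let $\C=\C(X')$ be the span of the words, graded by length. For a word $w=x_1\cdots x_p$ and $F\subseteq\{1,\ldots,p\}$, move the letters indexed by $F$ to the front using \eqref{move}. The result is $w_Fw^F$. Here $w_F$ is the subword indexed by $F$, and $w^F$ consists of the other letters, each acted on by the later letters of $w_F$. Let $\sgn(F)$ be the sign of this permutation. The Salvetti complex \cite{Sa} (compare \cite{ETW}) models $A(X')$ by the free algebra on symbols $[w]$ of degree $p-1$, for nonempty words $w$, with
\[
d[w]=\sum_{0<|F|<p}(-1)^{|F|}\sgn(F)\,[w_F][w^F].
\]
Both this model and the chains on the nerve come from systems of free resolutions of $k$ over the groups $\Br_n$ with associative juxtaposition products. The tensor product of the two systems maps to each of them. So the models are naturally equivalent, as are the corresponding models of the quotients and modules defined by sets of words.

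All tensor products over chain algebras are derived. Call a module \textbf{discrete} if it lies in homological degree zero. The small model is the cobar construction of $\C$. Hence, if $Q$ is a discrete right module and $M$ is a left module, $Q\otimes_{A(X')}M$ is computed by $Q\otimes\C\otimes M$ with differential
\begin{equation}\label{two}
\begin{aligned}
d(q\otimes w\otimes\xi)={}&\sum_{a=1}^p(-1)^{a-1}qx_a\otimes x_1^{x_a}\cdots x_{a-1}^{x_a}x_{a+1}\cdots x_p\otimes\xi\\
&-\sum_{|F|<p}(-1)^{|F|}\sgn(F)\,q\otimes w_F\otimes[w^F]\xi+(-1)^pq\otimes w\otimes d\xi.
\end{aligned}
\end{equation}
We call the terms of the two sums the \textbf{left faces} and the \textbf{right faces}. If $M$ is also discrete, the second line is
\[
-\sum_{a=1}^p(-1)^{a-1}q\otimes x_1\cdots\widehat{x_a}\cdots x_p\otimes x_a^{x_{a+1}\cdots x_p}\xi.
\]

Let $H_1,\ldots,H_m$ be the proper subgroups of $G$. The quotient maps give an exact sequence of modules
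\begin{equation}\label{cech}
0\to J(X')\to A(X')\to\bigoplus_aA_{H_a}(X')\to\bigoplus_{a<b}A_{H_a\cap H_b}(X')\to\cdots.
\end{equation}
Indeed, a non-generating word contributes the augmented cochain complex of the nonempty simplex on the $H_a$ which contain its image.

The next lemma is an algebraic form of the high connectivity of arc complexes \cite{HW}.

\begin{lemma}\label{arc}
Let $X_1$ be a $G$-invariant subset of an alphabet $X'$, and grade by the number $r$ of letters from $X_1$. Then $H_i(k\otimes_{A(X_1)}A_H(X'))$ vanishes for $r>i$, and $H_i(k\otimes_{A(X_1)}J(X'))$ vanishes for $r>i+m$.
\end{lemma}

\begin{proof}
First let $H=G$, and put $E=\C(X_1)\otimes A(X')$. We induct on $|S|$. For $S\neq\emptyset$ the complex $(\C(X')\otimes A(X'))(S)$ is acyclic, and it contains $E(S)$. Define the prefix of a word in $\C(X')$ to be its initial segment ending at the last letter outside $X_1$, and filter by the length of the prefix. By \eqref{two}, the bottom piece is $E$, and each nonempty prefix $w_0$ of length $p$ contributes a graded piece $w_0\otimes E[p]$. Such a prefix has at most $p-1$ letters from $X_1$. If $r>i$, then $r-(p-1)>i+1-p$, so by induction this piece has no homology in degree $i+1$. Hence $H_i(E(S))=0$ for $r>i$.

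For general $H$, let $X_2=\ep^{-1}(H)$, an alphabet for $H$ with $A(X_2)=A_H(X')$. Filter $\C(X_1)\otimes A(X_2)$ in the same way, now ending the prefix at the last letter outside $X_2$. A prefix of length $p$ contributes $(\C(X_1\cap X_2)\otimes A(X_2))[p]$, to which the first case applies. The claim about $J(X')$ follows from \eqref{cech}.
\end{proof}

\subsection{Negligible complexes}
A \textbf{weight} $\omega$ is either $\mu$, or a function $n_j-e$ with $e\geq0$ constant. Every weight satisfies $\omega(S')\geq\omega(S)-|S-S'|$ for $S'\subseteq S$.

\begin{definition}
A complex $M$ is \textbf{$\omega$-negligible} if there is a constant $C$ such that $H_i(M(S))=0$ whenever $\omega(S)\geq C(i+1)$. It is \textbf{negligible} if it is $\mu$-negligible. It is \textbf{small} if it is $n_j$-negligible for every $j$, or equivalently if the same condition holds with $|S|$ in place of $\omega(S)$.
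\end{definition}

An $n_j$-negligible complex is negligible. Each of these properties passes to summands, and holds for the third term of a cofiber sequence if it holds for the other two.

\begin{lemma}\label{tensor}
If $Q\otimes_Ak$ is small and $M$ is $\omega$-negligible, then $Q\otimes_AM$ is $\omega$-negligible. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
Filtering $M$ by the size of the support gives a finite filtration of $(Q\otimes_AM)(S)$, whose graded pieces are sums of the complexes
\begin{equation}\label{pieces}
(Q\otimes_Ak)(S-S')\otimes M(S').
\end{equation}
If $H_p\otimes H_q$ of such a piece is nonzero, then $|S-S'|<C(p+1)$ and $\omega(S')<C(q+1)$. Thus $\omega(S)<C(p+q+2)$.
\end{proof}

We will run the same induction several times, so we isolate it here.

\begin{definition}
An \textbf{$\omega$-test} for $M$, with constant $C$, is a first quadrant homological spectral sequence, graded by the sets $S$, such that:
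\begin{enumerate}
\item its abutment vanishes in total degree $i$ when $\omega(S)\geq C(i+1)$;
\item $E^2_{p,q}(S)=0$ if $H_q(M(S'))=0$ for all $S'\subseteq S$ with $|S-S'|\leq C(p+1)$.
\end{enumerate}
Let $\U$ be a set of operators on $H_*(M)$, each adding at most $C$ labels to the support. The test \textbf{has operators $\U$} if $E^2_{0,i}=H_i(M)/\U H_i(M)$ for all $i$. A \textbf{test} is a $\mu$-test.
\end{definition}

Two kinds of tests will recur. First, for a discrete module $Q$ there is a spectral sequence
\begin{equation}\label{tor}
E^2_{p,q}=H_p(Q\otimes_AH_q(M))\Longrightarrow H_{p+q}(Q\otimes_AM),
\end{equation}
in which $E^2_{0,i}$ is the ordinary tensor product of $Q$ and $H_i(M)$ over $R$. By \eqref{pieces}, it is an $\omega$-test if $Q\otimes_Ak$ is small and $Q\otimes_AM$ is $\omega$-negligible. Second, let $\U$ be a set of commuting chain maps, each adding one label. If the Koszul complex $\Lambda(k\U)\otimes M$ is $\omega$-negligible, then its filtration by exterior degree is an $\omega$-test with operators $\U$.

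\begin{lemma}\label{test}
\begin{enumerate}
\item Suppose that $M$ has an $\omega$-test with constant $C\leq I$, and that $H_q(M(S))=0$ whenever $q<i$ and $\omega(S)\geq I(q+1)$. Then $E^2_{0,i}(S)=0$ whenever $\omega(S)\geq Ii+3C$.
\item Suppose that $M$ has $\omega$-tests with constant $C$ and operators $\U_1,\ldots,\U_r$, and that $\U_1\cdots\U_rH_*(M)=0$. Then $M$ is $\omega$-negligible, with constant $(r+3)C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the differentials into position $(0,i)$ start at positions $(p,i+1-p)$ with $p\geq2$. If $|S-S'|\leq C(p+1)$, then
\[
\omega(S')\geq Ii-C(p-2)\geq I(i+2-p).
\]
So these terms vanish, and $E^2_{0,i}(S)=E^\infty_{0,i}(S)=0$.

For (2), put $I=(r+3)C$ and induct on $i$. If $\omega(S)\geq I(i+1)$, then $r$ applications of (1) show that $H_i(M(S))\subseteq\U_1\cdots\U_rH_i(M)=0$.
\end{proof}

\section{The components of ordered Hurwitz space}

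Let $\pi(S)$ be the set of braid orbits of generating words in $X$ with support $S$. Put $N=3|G|$. A \textbf{bundle of type $j$} is an ordered tuple $b=(s_1,\ldots,s_N)$ of distinct labels in $L_j$. For $x\in c_j$, write
\[
u_x(b)=x_{s_1}\cdots x_{s_N}.
\]
Since $\ep(x)^N=1$, this word passes over any other word without changing it. In particular it is central in $R$.

The following is an ordered version of the Conway--Parker theorem \cite{FV}. A version for conjugacy classes is due to Shusterman \cite{Sh}.

\begin{proposition}\label{CP}
There is an integer $n_0\geq1$ such that the following hold whenever $\mu(S)\geq n_0$.
\begin{enumerate}
\item Left and right multiplication by any word with support $S'$ disjoint from $S$ are bijections $\pi(S)\to\pi(S\sqcup S')$.
\item The group $\prod_j\Sn(S\cap L_j)$ acts on $\pi(S)$ through its sign quotient $\{\pm1\}^v$. All stabilizers in $\{\pm1\}^v$ are equal, and do not depend on $S$. The action is trivial if $c$ is a quandle or $|G|$ is odd.
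\item Every prime dividing $|\pi(S)|$ divides $|G|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\sim$ for braid equivalence. If $w'$ is generating, then
\begin{equation}\label{conj}
u_x(b)w'\sim u_{x^g}(b)w'\qquad\text{for all }g\in G.
\end{equation}
Indeed, we can move $u_x(b)$ over $w'$ until it precedes a given letter $y$, pass it under $y$, and move it back over everything. This replaces $x$ by $x^y$.

Let $w$ be a generating word with support $S$, where $\mu(S)\geq N|c|+2$, and let $x\in c_j$. Some color of $c_j$ occurs at least $N+1$ times in $w$. Move $N$ of these letters over the others to the front. What remains still contains that color, so it is generating. By \eqref{conj}, we get $w\sim u_x(b)w'$ with $w'$ generating, for some bundle $b$.

Next consider three adjacent letters of the same color $y$. All elements of the $\ep(y)$-orbit of $y$ have image $\ep(y)$ in $G$. So a braid on these three strands acts on the color of each strand by a power of $\ep(y)$, and each crossing changes one of the three exponents by $\pm1$. The pure braids realize all exponent vectors with even sum. Hence every even permutation of the three labels is realized by a braid which changes no colors. If $|G|$ is odd, the same is true of odd permutations, since exponents matter only modulo $|G|$. In a quandle no color changes in any case.

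If $y_s$ is a letter of $w'$ with $s\in L_j$, then \eqref{conj} shows that $w$ is equivalent to a word containing $u_y(b)y_s$. As $s$ varies, the $3$-cycles on adjacent labels of these subwords generate the alternating group of $S\cap L_j$. That group therefore fixes the class of $w$. So does the full symmetric group, if $c$ is a quandle or $|G|$ is odd.

The alternating group is transitive on the bundles of type $j$ in $S$. So for every such bundle, $u_x(b)\colon\pi(S-b)\to\pi(S)$ is surjective. The size of $\pi(S)$ depends only on the vector $(n_j(S))$, and we have shown that it cannot increase when $N$ is added to a coordinate, provided all coordinates are large. In each residue class modulo $N$, choose such a vector at which the size is minimal. If $n_0$ exceeds all of their coordinates, then multiplication by each $u_x(b)$ is bijective for $\mu(S)\geq n_0$. Every letter is the first factor of some $u_x(b)$, and the last factor of another. So multiplication by a letter, on either side, is injective in this range, and hence bijective. This proves (1).

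In the same range, the product $\pi(S)\times\pi(S')\to\pi(S\sqcup S')$ is bijective and $\{\pm1\}^v$-equivariant in each variable. So $\rho$, $\rho\rho'$ and $\rho'$ have the same stabilizer. This completes (2).

By (2), the orbits in $\pi(S)$ have a common size, which is a power of $2$ and equals $1$ if $|G|$ is odd. It remains to count them. They are the generating elements of multidegree $(n_j(S))$ in the monoid $\bigsqcup_nc^n/\Br_n$. Inverting the central element $\prod_{x\in c}x^N$ turns this monoid into the group
\[
\As(c)=\langle\, x\in c\mid xy=yx^y\,\rangle.
\]
By (1), multiplication by this element is bijective on the orbits in our range. They therefore correspond to a fiber of the abelianization $\As(c)\to\Z^v$. The kernel of $\As(c)\to G$ is central. By Schur's theorem \cite[10.1.4]{Ro}, the commutator subgroup of $\As(c)$ is finite, of exponent dividing $|G|$. This proves (3).
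\end{proof}

\begin{definition}
Let $Q=\bigoplus_{\mu(S)\geq n_0}k\pi(S)$, a two-sided ideal of $R$. Let $B$ be the left $A$-module with
\[
B(S)=k\pi(S)\otimes\Ab(S),
\]
where $A$ acts on both factors. Recording the component of a word and forgetting its colors gives a module map $J\to B$. Let $K$ be its mapping cone.
\end{definition}

Theorem \ref{A} will follow from the statement that $K$ is negligible when $|G|$ is invertible in $k$.

\section{Bundles and tethers}\label{bundles}

In this section the field $k$ is arbitrary. We fix $j$ and $x\in c_j$, and all bundles have type $j$. The only properties of $N$ used before Corollary \ref{Ktest} are that $N\geq1$ and $g^N=1$ for all $g\in G$.

\subsection{The complex of tethered bundles}
Enlarge $X$ to an alphabet $X'$ by adding a \textbf{bundle letter} $\langle y,b\rangle$ for each $y\in c_j$ and each bundle $b$. Its support is the set of entries of $b$, the group $G$ acts on its color $y$, and $\ep\langle y,b\rangle=1$. Choose a total order on the bundles.

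\begin{definition}
Let $\eta$ be a set of disjoint bundles in $S$, and let $\tau\subseteq\eta$. We call the bundles of $\tau$ \textbf{tethered}. The groupoid $\G(S;\eta,\tau)$ is defined as follows. Its objects are the generating words in $X'$ with support $S$ whose bundles are exactly those of $\eta$, and in which the tethered ones have color $x$. Its morphisms are the braids in which every tethered strand passes over all untethered strands, and over all tethered strands which are later in the chosen order.
\end{definition}

We write $S-\tau$ for $S$ with the labels of the bundles in $\tau$ removed. A strand lying above all others is determined by its endpoints, and bundle letters do not change other colors. Deleting the tethered strands is therefore an equivalence
\begin{equation}\label{delete}
\G(S;\eta,\tau)\simeq\G(S-\tau;\eta-\tau,\emptyset).
\end{equation}
An inverse places the tethered letters at the front of the word.

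There are two kinds of functors between these groupoids. \textbf{Untethering} a bundle $b\in\tau$ is the inclusion $\G(S;\eta,\tau)\to\G(S;\eta,\tau-\{b\})$. \textbf{Unbundling} $b\in\eta-\tau$ is the functor $\G(S;\eta,\tau)\to\G(S;\eta-\{b\},\tau)$ which replaces $\langle y,b\rangle$ by $u_y(b)$ and its strand by $N$ parallel strands. Operations on different bundles commute strictly. We can thus form total complexes from the chains $C_*$ on the nerves, with the usual Koszul signs determined by the order on bundles. Let
\[
\K_x(S)=\bigoplus_\tau C_*\G(S;\tau,\tau)[\,|\tau|\,]
\]
be the total complex whose differential untethers and then unbundles one bundle. By \eqref{delete}, filtering by $|\tau|$ gives a spectral sequence
\begin{equation}\label{kos}
E^1_{p,q}(S)=\bigoplus_{|\tau|=p}H_q(J(S-\tau))\Longrightarrow H_{p+q}(\K_x(S)).
\end{equation}
Its first differential is the Koszul differential of the operators $u_x(b)$. The main result of this section is the following.

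\begin{theorem}\label{tether}
The complex $\K_x$ is $n_j$-negligible.
\end{theorem}

We prove it by treating unbundling and untethering separately.

\subsection{Two vanishing lemmas}
For a fixed set $\alpha$ of disjoint bundles, let
\[
\B_\alpha(S)=\bigoplus_\beta C_*\G(S;\alpha\sqcup\beta,\emptyset)[\,|\beta|\,],
\]
with the differential which unbundles an element of $\beta$.

\begin{lemma}\label{unbundle}
The complex $\B_\alpha$ is $(n_j-N|\alpha|)$-negligible, with a constant independent of $\alpha$.
\end{lemma}

\begin{proof}
Put $\omega=n_j-N|\alpha|$. Concatenation makes $\B_\alpha$ a left $A(X_j)$-module. When we filter by $|\beta|$, the graded piece indexed by $\beta$ is a module summand of $J(X')[\,|\beta|\,]$. Its words have $\omega(S)-N|\beta|$ letters from $X_j$. By Lemma \ref{arc},
\[
H_i\bigl((k\otimes_{A(X_j)}\B_\alpha)(S)\bigr)=0\qquad\text{if }\omega(S)>Ni+m.
\]
So the spectral sequence \eqref{tor} for the $A(X_j)$-module $k$ is an $\omega$-test. Its operators are the letters of $X_j$.

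Placing $\langle y,b\rangle$ at the front of a word, and adjoining $b$ to $\beta$, is a null-homotopy of multiplication by $u_y(b)$. Any word of length $N|c_j|$ in $X_j$ has $N$ letters of one color, so it is braid equivalent to a word beginning with some $u_y(b)$. All such words therefore act by zero on homology. Now apply Lemma \ref{test}(2).
\end{proof}

\begin{lemma}\label{untether}
Fix $S$, and a set $\gamma\sqcup\beta$ of disjoint bundles in $S$. The complex
\[
\bigoplus_{\tau\subseteq\gamma}C_*\G(S;\gamma\sqcup\beta,\tau)[\,|\tau|\,],
\]
with the untethering differential, has no homology in degrees $i<|\gamma|/2$.
\end{lemma}

\begin{proof}
For $T\subseteq\gamma$, let $Y_T$ be the covering of an ordered configuration space which classifies $\G(S-(\gamma-T);T\sqcup\beta,\emptyset)$. Each letter, bundle or not, is a single point of the configuration. By \eqref{delete}, the summand indexed by $\tau$ computes the homology of $Y_{\gamma-\tau}$. Untethering $b$ corresponds to the map $\iota_b$ which adds the point $b$, with color $x$, far to the left.

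Since bundle letters do not change other colors, there is also a map $f_b$ which forgets $b$. On homology we have $f_b\iota_b=1$, and maps for different bundles commute. The commuting idempotents $\iota_bf_b$ then give a decomposition
\[
H_q(Y_T)\cong\bigoplus_{T'\subseteq T}V_q(T'),
\]
where $V_q(T)$ is the image of the idempotent $e=\prod_{b\in T}(1-\iota_bf_b)$ on $H_q(Y_T)$. The maps $\iota_b$ are the inclusions of summands. It follows that the homology of our complex in degree $i$ is $V_i(\gamma)$. We must show that $e=0$ on $H_i(Y_T)$ when $2i<|T|$.

Forgetting all of $T$ is a fiber bundle $Y_T\to Y_\emptyset$. A point of the base determines a punctured plane $U$ and a covering $\widetilde U\to U$ with fiber $c_j$. This covering is \emph{connected}, because the word is generating and $G$ is transitive on $c_j$. The fiber over our point is
\[
\Phi_T=\{(z_b)\in\widetilde U^T\mid\text{the $z_b$ have distinct images in }U\}.
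\]
The maps $\iota_b$ and $f_b$ are maps over $Y_\emptyset$, so $e$ acts on the Serre spectral sequence. A nilpotent idempotent is zero, so it suffices to show that $e$ vanishes on $H^i(\Phi_T)$ for $2i<|T|$.

We use the Leray spectral sequence of $\Phi_T\subseteq\widetilde U^T$, as in \cite{To} and \cite[Section 6]{CEF}. Its sheaves are pulled back from those for the configuration space of $U$. The $q$th one is a direct sum over the partitions of $T$ into $|T|-q$ blocks. The summand of a partition is a constant sheaf on the product, over the blocks, of the corresponding fiber powers of $\widetilde U$ over $U$.

We may realize $\iota_b$ by first pushing $U$ off a far left half-plane and then placing $b$ in that half-plane. Then $\iota_b$ and $f_b$ extend to maps of the pairs $(\widetilde U^T,\Phi_T)$, and the relations above hold up to homotopy of pairs. So they hold on $E_2$.

Suppose that $2(p+q)<|T|$. A partition into $|T|-q$ blocks has at least $|T|-2q>p$ singletons. In each K\"unneth summand of $E_2^{p,q}$, some singleton $\{b\}$ therefore contributes the factor $H^0(\widetilde U)=k$. This summand is pulled back along $f_b$, so it is killed by $e$. Hence $e$ is nilpotent on $H^{p+q}(\Phi_T)$, and so it is zero there.
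\end{proof}

\subsection{Proof of Theorem \ref{tether}}
We introduce a larger complex
\[
\T(S)=\bigoplus_{\tau,\alpha,\beta}C_*\G(S;\tau\sqcup\alpha\sqcup\beta,\tau)[\,|\tau|+|\beta|\,].
\]
Besides the internal differential, its differential has three kinds of terms:
\begin{enumerate}
\item[(a)] untether an element of $\tau$ and put it in $\alpha$;
\item[(b)] move an element of $\beta$ to $\alpha$, by the identity functor;
\item[(c)] unbundle an element of $\beta$, with the sign opposite to that in (b).
\end{enumerate}
Define $\T(S)\to\K_x(S)$ to be zero on the summands with $\beta\neq\emptyset$, and to unbundle all of $\alpha$ on the others. This is a chain map, since the images of (b) and (c) cancel.

We claim that it is a quasi-isomorphism. Filter both sides by $|\tau|$, which removes the terms (a). For fixed $\tau$, the summand with $\alpha=\beta=\emptyset$ is a subcomplex which maps isomorphically to the target. Filter the quotient by $|\alpha\sqcup\beta|$, which removes the terms (c). Each graded piece is then an iterated cone of identity maps, so the quotient is acyclic. This proves the claim.

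Now filter $\T(S)$ by the size of $\gamma=\tau\sqcup\alpha$, which removes the terms (b). Consider the homology in degree $i$ of the graded piece indexed by $\gamma$. If $|\gamma|>2i$, it vanishes by Lemma \ref{untether}, after filtering by $|\beta|$. If $|\gamma|\leq2i$, we filter by $|\tau|$ instead. By \eqref{delete}, the resulting pieces are equivalent to the complexes $\B_{\gamma-\tau}(S-\tau)[\,|\tau|\,]$. By Lemma \ref{unbundle}, these have no homology in degree $i$ once $n_j(S)-N|\gamma|\geq C(i+1)$. Thus $H_i(\K_x(S))=0$ for $n_j(S)\geq(C+2N)(i+1)$. \qed

\begin{corollary}\label{Ktest}
For each $x\in c$, the complex $K$ has a test whose operators are the $u_x(b)$.
\end{corollary}

\begin{proof}
Let $\overline\G$ and $\overline\K$ be the constructions above for the trivial rack, with the same $N$. Form the total complex
\[
\K^B_x(S)=\bigoplus_\tau k\pi(S-\tau)\otimes C_*\overline\G(S;\tau,\tau)[\,|\tau|\,],
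\]
where removing $b$ from $\tau$ also multiplies the first factor by the central element $u_x(b)$. There is a chain map $\K_x\to\K_x^B$, which records the component of the word left after deleting the tethered strands, and forgets colors.

If $\mu(S)\geq n_0+N(i+1)$, then Proposition \ref{CP}(1) identifies $\K_x^B(S)$ with $k\pi(S)\otimes\overline\K(S)$ in degrees at most $i+1$. So Theorem \ref{tether}, applied to $c$ and to the trivial rack, shows that the cone of $\K_x\to\K_x^B$ is negligible. Filtering this cone by $|\tau|$ gives \eqref{kos} with $K$ in place of $J$. This is the required test.
\end{proof}

\section{The stable homology}\label{stable}

From now on $|G|$ is invertible in $k$. We will prove that $Q\otimes_AK$ is negligible. All computations use the differential \eqref{two}.

\subsection{Removing the disconnected covers}

\begin{lemma}\label{Qsmall}
The complex $Q\otimes_Ak$ is small, and $Q\otimes_AA_H$ is negligible for every proper subgroup $H<G$. Consequently the multiplication map $Q\otimes_AJ\to Q$ has negligible cone.
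\end{lemma}

\begin{proof}
Let $y\in c_j$. Let $M$ be either $k$, or $A_H$ with $\ep(y)\notin H$. We will show that $Q\otimes_AM$ is $n_j$-negligible. This suffices: for $M=k$ any $y$ is allowed, for proper $H$ some $y$ is allowed, and the last claim then follows from \eqref{cech}. Note that $k\otimes_AM$ is small. This is clear for $M=k$, and follows from Lemma \ref{arc} for $M=A_H$.

For a finite set $F\subset L_j$, let $Q_F\subseteq Q$ be the right submodule consisting of the $Q(S)$ with $F\subseteq S$ and $\mu(S-F)\geq n_0$. The inclusions make $\mathcal D=\bigoplus_FQ_F[\,|F|\,]$ a complex of right modules. The complex $\mathcal D(S)$ is $Q(S)$ tensored with the chain complex of the subsets of $S\cap L_j$ of size at most $n_j(S)-n_0$. Its homology lies in the single degree $n_j(S)-n_0$. So $\mathcal D$ is $n_j$-negligible, and so is $\mathcal D\otimes_AM$ by Lemma \ref{tensor}.

By Proposition \ref{CP}(1), left multiplication by a word with support $F$ gives an isomorphism
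\[
(Q\otimes_AM)(S-F)\cong(Q_F\otimes_AM)(S).
\]
Filtering $\mathcal D\otimes_AM$ by $|F|$ therefore gives an $n_j$-test for $Q\otimes_AM$. Its operators are the left multiplications by the $y_s$, for $s\in L_j$.

By Lemma \ref{test}(2), it remains to show that these operators vanish on homology. Put $g=\ep(y)^{-1}$, and for $w$ of length $p$ define
\[
h(q\otimes w\otimes\xi)=(-1)^p\,q^g\otimes w^gy_s\otimes\xi,
\]
where $g$ acts on all colors. The terms of $dh$ in which $y_s$ stays in the middle factor cancel against $hd$. For the right faces, this uses that the departing letters are acted on by $y$, which undoes $g$. The right faces in which $y_s$ departs are zero, by the choice of $M$. The one remaining term is $q^gy_s\otimes w\otimes\xi=y_sq\otimes w\otimes\xi$. So $dh+hd$ is left multiplication by $y_s$.
\end{proof}

\subsection{Averaging the colors}
For $s\in L_j$, let $\bar z_s=|c_j|^{-1}\sum_{z\in c_j}z_s$. This element is $G$-invariant. On $P\otimes_AP=P\otimes\C\otimes P$, the map $h$ which inserts $\bar z_s$ at the beginning of the middle word satisfies
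\begin{equation}\label{avg}
dh+hd=t_s\otimes1-1\otimes t_s.
\end{equation}
The same formula holds on $k\otimes_AP$, with $t_s$ acting by zero on $k$.

\begin{lemma}\label{Psmall}
The complexes $k\otimes_AP$ and $k\otimes_{\Ab}P$ are small.
\end{lemma}

\begin{proof}
Let $P_j=P/(t_s:s\in L_j)$. The Koszul complex of $k\otimes_AP$ on the $t_s$ with $s\in L_j$ is quasi-isomorphic to $\C\otimes P_j$. This is zero in degree $i$ when $n_j>i$, so we obtain an $n_j$-test. Its operators vanish on homology by \eqref{avg}, and Lemma \ref{test}(2) applies. The second complex is the special case of the trivial rack.
\end{proof}

\begin{proposition}\label{discrete}
The map $Q\otimes_AP\to P\otimes_{\Ab}P$ which forgets colors has negligible cone.
\end{proposition}

\begin{proof}
We factor the map through $P\otimes_AP$.

\emph{Step 1: the map $Q\otimes_AP\to P\otimes_AP$.}
For $\mu(S)\geq n_0$, let $e_S\in Q(S)$ be the average of the elements of $\pi(S)$. It exists by Proposition \ref{CP}(3). By Proposition \ref{CP}(1), the $e_S$ span a sub-bimodule complementary to $Q^\circ=\ker(Q\to P)$, and $e_SQ^\circ=0$. This sub-bimodule maps injectively to $P$ with negligible cokernel. By Lemmas \ref{tensor} and \ref{Psmall}, it suffices to show that $Q^\circ\otimes_AP$ is negligible.

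For $q\in\pi(S)$, let $g(q)\in G$ be the product of the images of its letters. For each letter $z_s$ we have $z_sq=q\,(z^{g(q)})_s$. Define a homotopy on $Q\otimes_AP$ by
\[
h(q\otimes w\otimes\xi)=q\otimes(z^{g(q)})_s\,w\otimes\xi.
\]
Since $g(qy)=g(q)\ep(y)$, we find that
\[
(dh+hd)(q\otimes w\otimes\xi)=z_sq\otimes w\otimes\xi-q\otimes w\otimes t_s\xi.
\]
So on homology, left multiplication by any word with support $S$ equals right multiplication by $\prod_{s\in S}t_s$. The same is then true of $e_S$. Thus $\prod_{s\in S}t_s$ kills the homology of the summand $Q^\circ\otimes_AP$ whenever $\mu(S)\geq n_0$.

For each $j$, the Koszul complex of this summand on the $t_s$ with $s\in L_j$ is quasi-isomorphic to $Q^\circ\otimes_AP_j$. That complex is negligible by Lemmas \ref{tensor} and \ref{Qsmall}. Apply Lemma \ref{test}(2), using each of these $v$ tests $n_0$ times.

\emph{Step 2: the map $P\otimes_AP\to P\otimes_{\Ab}P$.}
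This map is surjective, with kernel $\Theta=P\otimes\C^\circ\otimes P$, where $\C^\circ=\ker(\C\to\overline\C)$. The homotopy in \eqref{avg} preserves $\Theta$. So the operators $t_s\otimes1-1\otimes t_s$ vanish on $H_*(\Theta)$. Their Koszul complex is quasi-isomorphic to the quotient $D^\circ=P\otimes\C^\circ$ of $\Theta$. By Lemma \ref{test}(2), it suffices to show that $D^\circ$ is negligible.

\emph{Step 3: the complex $D^\circ$.}
For a right $kG$-module $W$, let $D(W)=P\otimes W\otimes\C$, with the $P$-linear differential
\[
d(\zeta\otimes x_1\cdots x_p)=\sum_a(-1)^{a-1}t_{s_a}\bigl(\zeta\ep(x_a)\otimes x_1^{x_a}\cdots x_{a-1}^{x_a}x_{a+1}\cdots x_p-\zeta\otimes x_1\cdots\widehat{x_a}\cdots x_p\bigr).
\]
Here $s_a$ is the label of $x_a$. Then $D^\circ$ is the kernel of the map from $D(k)$ to $P\otimes\overline\C$.

We claim that $D(W)$ is negligible if the coinvariants $W_G$ vanish. On $D(kG)$, the homotopy $g\otimes w\mapsto g\otimes(z^g)_sw$ shows that $t_s(\ep(z)-1)$ vanishes on homology, for each letter $z_s$. Here $G$ acts on $kG$ by left multiplication. So if $s_j\in L_j$ for each $j$, then $t_{s_1}\cdots t_{s_v}$ maps $H_*(D(kG))$ into its $G$-invariants. Since $kG$ is semisimple,
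\[
H_*(D(W))=W\otimes_{kG}H_*(D(kG)).
\]
As $W_G=0$, the product $t_{s_1}\cdots t_{s_v}$ kills this group. The Koszul complex of $D(W)$ on the $t_s$ with $s\in L_j$ is quasi-isomorphic to $P_j\otimes W\otimes\C$, which is negligible. The claim follows from Lemma \ref{test}(2).

Finally, in $D(k)$ the term $a=1$ of the differential is zero. In the other terms, the color of the first letter behaves as a coefficient in the permutation module $kc_j$. Hence
\[
D(k)(S)=k\oplus\bigoplus_j\bigoplus_{s\in S\cap L_j}D(kc_j)(S-\{s\})[1].
\]
Write $kc_j=k\oplus W_j$, where $(W_j)_G=0$. Comparing with the same decomposition for the trivial rack, we obtain
\[
D^\circ(S)=\bigoplus_j\bigoplus_{s\in S\cap L_j}\bigl(D^\circ\oplus D(W_j)\bigr)(S-\{s\})[1].
\]
By iteration, $D^\circ(S)$ is a direct sum of complexes $D(W_j)(S')[\,|S-S'|\,]$ with $S'\subseteq S$. The claim now shows that $D^\circ$ is negligible.
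\end{proof}

\begin{theorem}\label{QK}
The complex $Q\otimes_AK$ is negligible.
\end{theorem}

\begin{proof}
Let $M$ be the cone of the map of right $\Ab$-modules
\[
Q\otimes_A\Ab\to P\otimes_{\Ab}\Ab\simeq P.
\]
By Proposition \ref{discrete}, $M\otimes_{\Ab}P$ is negligible. By Lemma \ref{Psmall}, the right module version of \eqref{tor} is then a test for $M$. It has $E^2_{0,i}=H_i(M)$, because $P=H_0(\Ab)$. So $M$ is negligible, by Lemma \ref{test}(2) with the zero operator.

Let $B'\subseteq B$ and $\Ab'\subseteq\Ab$ be the submodules supported on the sets with $\mu\geq n_0$. By Lemmas \ref{tensor} and \ref{Qsmall}, passing to these submodules changes $Q\otimes_AB$ and $Q\otimes_A\Ab$ only by negligible complexes. For $\mu(S)\geq n_0$, consider the map
\begin{align*}
(Q\otimes\C\otimes B')(S)&\longrightarrow k\pi(S)\otimes(Q\otimes\C\otimes\Ab')(S),\\
q\otimes w\otimes(\rho\otimes\xi)&\longmapsto qw\rho\otimes(q\otimes w\otimes\xi).
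\end{align*}
It is a chain map, since no face changes the braid orbit $qw\rho$. It is bijective by Proposition \ref{CP}(1).

Let $\phi\colon Q\otimes_AB\to Q$ be induced by the augmentation $B\to H_0(B)\subseteq R$ followed by multiplication. The isomorphism above identifies the restriction of $\phi$ with
\[
k\pi(S)\otimes(Q\otimes_A\Ab')(S)\longrightarrow k\pi(S)\otimes P(S).
\]
Since $M$ is negligible, $\phi$ has negligible cone. The composite of $Q\otimes_AJ\to Q\otimes_AB$ with $\phi$ has negligible cone by Lemma \ref{Qsmall}. The theorem follows.
\end{proof}

\section{$\OCHur_n^c$ and representation stability}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{A}]
We first show that $K$ is negligible when $|G|$ is invertible in $k$. By Lemma \ref{Qsmall} and Theorem \ref{QK}, the spectral sequence \eqref{tor} is a test for $K$. Its term $E^2_{0,i}$ surjects onto the submodule $Q\cdot H_i(K)$ of $H_i(K)$. Corollary \ref{Ktest} gives a further test for each $x\in c$. Let $C$ be a constant for all of these tests.

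Let $x_1,\ldots,x_r$ be a list in which each element of $c$ appears $n_0$ times, and put $I=(r+3)C$. Suppose by induction that $H_q(K(S))=0$ for $q<i$ and $\mu(S)\geq I(q+1)$. Let $\mu(S)\geq I(i+1)$. Applying Lemma \ref{test}(1) $r$ times, we see that $H_i(K(S))$ is spanned by classes
\[
u_{x_1}(b_1)\cdots u_{x_r}(b_r)\,\xi,\qquad\xi\in H_i(K).
\]
The word in front of $\xi$ is generating and has at least $n_0$ labels of each type, so it lies in $Q$. But Lemma \ref{test}(1), applied to the first test, shows that $(Q\cdot H_i(K))(S)=0$. Hence $H_i(K(S))=0$.

The constant $I$ does not depend on $k$. The complex $K(S)$ is defined over $\Z$ and has finitely generated homology. Taking $k=\mathbb F_p$ for all $p\nmid|G|$, we conclude that the same vanishing holds over $\Z[1/|G|]$. Finally, $K(S)$ is the direct sum, over the components $Z$, of the cones of $C_*(Z)\to C_*(\PConf_{|S|})$. Vanishing in degrees $i$ and $i+1$ gives the theorem, with constant $2I$.
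\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, in a linear range there is an $\Sn_n$-equivariant isomorphism
\[
H_i(\OCHur_n^c;\Q)\cong\Q\pi(S)\otimes H_i(\PConf_n;\Q),\qquad|S|=n.
\]
By Proposition \ref{CP}, the size of $\pi(S)$ is independent of $n\geq n_0$. Moreover, either $\Sn_n$ acts trivially for all such $n$, or for all such $n$ every stabilizer is the alternating group. The former holds if $c$ is a quandle or $|G|$ is odd. This gives the two cases.

In the first case, uniform linear representation stability follows from the theorem of Church and Farb \cite[Theorem 4.1]{CF} that all multiplicities in $H_i(\PConf_n;\Q)$ are constant for $n\geq4i$. In the second case, take $n$ large and $\lambda=(1^{n-1})$. Then $V(\lambda)_n$ is the sign representation and occurs in $H_0(\OCHur^c_n;\Q)$, while $V(\lambda)_{n+1}$ does not occur in $H_0(\OCHur^c_{n+1};\Q)$.

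Finally, let $c=\Z/2$ with $x^y=x+1$. To a word with labels $1,\ldots,n$, assign the sum of its colors plus the number of inversions of its labels, modulo $2$. The move \eqref{move} preserves this quantity, and a transposition of labels changes it. So $\Sn_n$ acts nontrivially on the components.
\end{proof}

The uniformity of the range allows arbitrary symmetric group coefficients on the unordered spaces.

\begin{corollary}
Let $c$ be a finite connected quandle. There is a constant $I$ such that
\[
H_i(Z;V)\cong H_i(\Conf_n;V)
\]
for all $n\geq I(i+1)$, all components $Z$ of $\CHur^c_n$, and all $\Z[1/|G|][\Sn_n]$-modules $V$.
\end{corollary}

\begin{proof}
By Proposition \ref{CP}(2), the preimage of $Z$ in $\OCHur_n^c$ is connected. By Theorem \ref{A}, it has the $\Z[1/|G|]$-homology of $\PConf_n$ through degree $i+1$, once $I$ is large enough. Compare the Cartan--Leray spectral sequences of the two $\Sn_n$-covers.
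\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We now take integer coefficients. Since $c$ is a quandle, $x_sx_t=x_tx_s$ in $R$. Relabeling and multiplying by the letters $x_s$ therefore make $H_q(J)$ an $\FI$-module. The operators $u_x(b)$ are its transition maps which add $N$ points.

Theorem \ref{tether} holds over every field with the same constant, so it holds over $\Z$. We use the spectral sequence \eqref{kos} and induct on $i$. Suppose that $H_q(J)$ is finitely generated for $q<i$. For such $q$, the Koszul complex $E^1_{*,q}$ is a complex of $\FI$-modules, through the action on $H_q(J)$. Each term is finitely generated, because $\tau$ involves only $Np$ labels. Over $\Z$, submodules of finitely generated $\FI$-modules are finitely generated \cite[Theorem A]{CEFN}. Thus $E^2_{p,q}$ is finitely generated. It is also killed by every $u_x(b)$, being Koszul homology. So $E^2_{p,q}(S)=0$ for $|S|\gg0$.

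It follows that $E^2_{0,i}(S)=E^\infty_{0,i}(S)=0$ for $|S|\gg0$. In other words, $H_i(J)$ is generated in bounded degree. Each $H_i(J(S))$ is a finitely generated abelian group, so $H_i(J)$ is a finitely generated $\FI$-module.

By the universal coefficient theorem and the Noetherian property, the same holds with coefficients in any field. A finitely generated $\FI$-module over a field has eventually polynomial dimension \cite[Theorem B]{CEFN}, which gives (1). The torsion subgroups form a sub-$\FI$-module of $H_i(J)$. It is finitely generated, and so it is killed by a single positive integer. This gives (2).
\end{proof}

\end{document}
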